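# Lagrangian fillings for Legendrian spheres of arbitrary Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every acyclic skew-symmetrizable exchange matrix, and for the exchange matrix of every braid variety of every simple algebraic group, we construct a Legendrian sphere in a standard contact sphere with an embedded exact Lagrangian filling for each seed. Distinct seeds give fillings that are not Hamiltonian isotopic. No folding is used, and the dimension grows with the rank. The main ingredient is a handle decomposition: the associated cluster variety is a subcritical Weinstein domain with a single critical handle attached, and the cocore of this handle is the totally positive locus.

## 1. Introduction

### 1.1. Background

Which cluster algebras organize the exact Lagrangian fillings of a Legendrian in a standard contact sphere? For links in $S^3$, the first examples with infinitely many fillings appeared in [CG22]. An, Bae and Lee [ABL21, ABL22] realized every seed by a filling in finite type and in affine types $\widetilde{\mathsf D}$ and $\widetilde{\mathsf E}$. They reached several non-simply-laced types by imposing a symmetry on the fillings. Casals and Gao [CG24] then realized every seed for the rainbow closure of any positive braid. See [Ca] for a recent survey.

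These constructions have two limitations. The exchange matrix of a Lagrangian surface is an intersection matrix, so it is skew-symmetric, and other matrices appear only through folding. Moreover, the braids are those of $\mathrm{SL}_n$, whereas braid varieties carry cluster structures for every simple group [CGGLSS, GLSB].

In higher dimensions, infinite families of fillings [Go, CS] and some folded cluster patterns [HR] have been obtained from links in $S^3$ by spinning and related constructions. In a different direction, cluster varieties themselves have been studied as symplectic manifolds. Following [STW], Gammage and Le [GL] built mirrors of truncated cluster varieties. Hlavinka [Hl1] proved homological mirror symmetry in the acyclic case, and Hu and Shende [HS1, HS2] proved it for unimodular sink-recurrent seeds. In particular, [HS1] associates to the seeds closed exact Lagrangian tori related by cluster transformations. These tori lie in a cluster variety, and they do not by themselves give fillings in a ball.

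### 1.2. The results

We work with the *sink-recurrent* matrices of [GLSBS, GLSB], recalled in Definition 2.1. This class is closed under mutation and contains:

- every acyclic skew-symmetrizable matrix, hence all finite types and all untwisted and twisted affine types, including $\widetilde{\mathsf A}_{p,q}$;
- the exchange matrices of the braid varieties of any simple algebraic group, including the open Richardson varieties [GLSB].

**Theorem 1.1** (Theorem 5.3). *Let $B$ be a sink-recurrent skew-symmetrizable $n\times n$ matrix, and let $N\ge\max(2n,3)$. There are a Legendrian sphere $\Lambda\subset(S^{2N-1},\xi_{\rm st})$ and, for each seed $t$ of type $B$, an embedded exact Lagrangian filling $L_t^\circ\subset\mathbb C^N$ of $\Lambda$, with the following properties.*

1. *Each $L_t^\circ$ is diffeomorphic to a torus $T^N$ with a ball removed.*
2. *The fillings of distinct seeds are not related by a compactly supported Hamiltonian isotopy.*
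3. *Attach a Weinstein handle along $\Lambda$, and let $L_t$ be the union of $L_t^\circ$ with its core. If $t'=\mu_k(t)$, then rank one local systems on $L_t$ and $L_{t'}$ define isomorphic objects of the Fukaya category whenever their holonomies are related, up to fixed signs, by the cluster $\mathcal X$-mutation (4.1) of the transposed matrix.*

The geometric input concerns the cluster variety $X(B)$ with principal coefficients.

**Theorem 1.2** (Theorem 3.5). *For sink-recurrent $B$, the Stein manifold $X(B)\times(\mathbb C^*)^d$ is obtained by attaching one critical handle to a domain that is Weinstein homotopic to a subcritical one. The cocore of the handle is the totally positive locus.*

By [CDGG, GPS], it follows that the positive locus generates the wrapped Fukaya category. Lazarev [La] showed that any Weinstein domain of dimension at least six is a flexible domain with one handle attached. His theorem does not prescribe the cocore, and it is the cocore that matters here. The torus of every seed meets the positive locus exactly once. Removing the handle therefore turns all these tori, usually infinitely many, into fillings of one Legendrian sphere. What remains is subcritical and embeds in a ball. The passage from a closed Lagrangian to a filling by removing a cocore is familiar from [EGL].

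Theorem 1.1 is an existence theorem. We do not claim that $\Lambda$ has no other fillings, nor that the dimension $N$ is minimal. We prove nothing new about fillings in $\mathbb R^4$.

### 1.3. Organization of the paper

Section 2 collects the facts on cluster algebras that we use. Section 3 proves Theorem 1.2. Section 4 constructs a closed torus for each seed and distinguishes these tori. It overlaps with [HS1], but we give a direct argument, since we need skew-symmetrizable matrices and control of the intersections with the positive locus. Section 5 proves Theorem 1.1.

## 2. Cluster algebras

### 2.1. Basics on cluster algebras

Let $B=(b_{ij})$ be a skew-symmetrizable $n\times n$ matrix. Let $\mathcal A(B)$ be its cluster algebra over $\mathbb C$ with principal coefficients $y_1,\dots,y_n$, which we invert, and set $X(B)=\operatorname{Spec}\mathcal A(B)$. We also consider
$$X=X(B)\times(\mathbb C^*)^d,\qquad N=2n+d,$$
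and regard the extra coordinates as frozen variables.

A seed $t$ has an extended cluster $x_{1;t},\dots,x_{N;t}$, whose first $n$ members are mutable, and an $N\times n$ exchange matrix $(b_{ij;t})$ of rank $n$. We put $\hat y_{j;t}=\prod_i x_{i;t}^{b_{ij;t}}$. Seeds are taken up to permutation of the mutable indices. The variety $X$ is defined over $\mathbb R$. Its *positive locus* $X^+$ is the set where the extended cluster of one seed, and hence of every seed, is real and positive.

We use the following known facts.

**(C1)** If the frozen rows of an extended exchange matrix span $\mathbb Z^n$, then its cluster algebra is the one with principal coefficients, tensored with a Laurent polynomial ring. The identification is monomial in the frozen variables, and it matches cluster variables up to frozen monomials [FZ, Theorem 3.7]. Since $C$-matrices are unimodular [NZ, GHKK], we may assume that the coefficients are principal at any chosen seed.

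**(C2)** Suppose the coefficients are principal at $t$. Every cluster variable has the form $x^{\mathbf g}F(\hat y)$, where $F$ is a polynomial with constant term $1$. Only the variables of $t$ have $F=1$. Setting all arguments of $F$ except the $k$-th to zero gives $(1+\hat y_k)^{\max(0,-\mathbf g_k)}$. The $\mathbf g$-vector grading defines an action of $(\mathbb C^*)^n$ that rescales $x_1,\dots,x_n$ arbitrarily and fixes all $\hat y_j$. See [FZ, GHKK].

**(C3)** Whether a sequence of mutations returns to the initial cluster does not depend on the coefficients, and is unchanged when $B$ is replaced by $B^T$ [NZ, Na].

### 2.2. Sink-recurrent matrices

**Definition 2.1.** The *sink-recurrent* matrices form the smallest class that contains the empty matrix, is closed under mutation, and has the following property. Suppose the entries of the $k$-th column of $B$ are all nonnegative or all nonpositive. Let $B'$ be obtained by deleting the index $k$, and let $B''$ be obtained by deleting $k$ and all $j$ with $b_{jk}\ne0$. If $B'$ and $B''$ are in the class, then so is $B$.

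The basic example is $B=(0)$, whose cluster variety is
$$A=\{(u,v)\in\mathbb C^2 : w:=uv-1\neq0\}.$$
The circle acts on $A$ by $(u,v)\mapsto(e^{i\vartheta}u,e^{-i\vartheta}v)$.

For $k$ as in Definition 2.1, put $u=x_k$ and $g=\prod_{j\le n}x_j^{|b_{jk}|}$. The exchange relation at $k$ reads
$$uv=1+w,\qquad w=yg.\tag{2.1}$$
Here $(v,y)=(x_k',y_k)$ if the column is nonnegative, and $(v,y)=(x_k'/y_k,\,1/y_k)$ otherwise.

**Lemma 2.2.** *Let $B$ be sink-recurrent.*

1. *For $k$ as above, $X(B)$ is covered by*
$$U_1=\{u\ne0\}=P\times\mathbb C_y^*,\qquad U_2=\{g\neq0\}=Z\times A.$$
*Here $P=X(B')\times\mathbb C_u^*$, and $Z$ is the product of $X(B'')$ with a torus. The initial chart of $Z$ has coordinates $x_j,y_j$ for $j\ne k$.*
2. *$X(B)$ is a smooth affine variety with topologically trivial complex tangent bundle. Its positive locus is a connected component of its real locus.*
3. *If the coefficients are principal at $t$, then for each $j\le n$ there is a cluster variable of the form $x_j^*=x_j^{-1}F_j(\hat y)$.*

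*Proof.* We use induction on $n$, proving also that $\mathcal A(B)$ equals its upper cluster algebra. By (C1), this and (2) are invariant under mutation.

Freeze $k$, or freeze the neighbors of $k$. By (C1), the resulting cluster algebras are the coordinate rings of $P\times\mathbb C^*$ and $Z\times A$. By induction they equal their upper cluster algebras. They therefore coincide with the localizations of $\mathcal A(B)$, and of its upper cluster algebra, at $u$ and at $g$ respectively [Mu]. By (2.1), $u$ and $g$ generate the unit ideal. This proves (1), smoothness, finite generation, and equality with the upper cluster algebra.

The positive locus is $P^+\times\mathbb R_{>0}$ in $U_1$ and $Z^+\times A^+$ in $U_2$. It is closed in both sets, and it is open in the real locus.

The divisor $\{u=0\}$ is principal and isomorphic to $Z\times\mathbb C$. The localization sequence in $K$-theory and induction give $K_0(X(B))=\mathbb Z$, as in [Hl2]. So the tangent bundle is stably trivial. It is then trivial, because $X(B)$ has the homotopy type of a complex of dimension at most $\dim_{\mathbb C}X(B)$.

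Statement (3) says that the matrix at $t$ has a reddening sequence. This property passes from $B'$ to $B$ by [CL], and it is invariant under mutation by the Rotation Lemma of [BHIT]. ∎

## 3. Weinstein structures on cluster varieties

### 3.1. Good potentials

A *potential* on a smooth affine variety $V$ defined over $\mathbb R$ is a smooth, exhausting, strictly plurisubharmonic function $\phi$ that is invariant under conjugation. It defines a Liouville form $\lambda_\phi=-d^c\phi$. The Liouville field is the gradient $\nabla\phi$ for the associated Kähler metric. A *trajectory* is a nonconstant flow line of $\nabla\phi$.

We write $\mathcal W^s$ and $\mathcal W^u$ for stable and unstable manifolds. The form $\lambda_\phi$ vanishes on stable manifolds, so all indices are at most $\dim_{\mathbb C}V$. If an antiholomorphic involution preserves $\phi$, then $\nabla\phi$ is tangent to its fixed locus.

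Put $h_V=\log(2+\|\cdot\|)$, where the norm comes from a closed embedding of $V$ in an affine space. A function $\phi$ has *logarithmic growth* if $c\,h_V-C\le\phi\le C\,h_V$ for some $c,C>0$. This does not depend on the embedding.

We fix a regularized maximum $\widetilde\max(a,b)$. It is smooth and convex, its partial derivatives are nonnegative with sum $1$, it is at least $\max(a,b)$, and it equals $\max(a,b)$ when $|a-b|\ge1$. It preserves strict plurisubharmonicity.

**Definition 3.1.** Let $V^+$ be a component of the real locus of $V$, and let $N=\dim_{\mathbb C}V$. A potential $\phi$ is *good* if the following hold.

- **(G1)** It is a Morse function of logarithmic growth with finitely many critical points.
- **(G2)** Exactly one critical point $o_V$ lies in $V^+$, and it has index $N$.
- **(G3)** The critical points admit a linear order in which every trajectory joining two of them runs from the earlier to the later. Each critical point $q\ne o_V$ of index $N$ is immediately preceded by a critical point $q^-$ of index $N-1$. There is exactly one trajectory from $q^-$ to $q$, and $\mathcal W^u(q^-)$ and $\mathcal W^s(q)$ are transverse along it.

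Condition (G2) implies $\mathcal W^u(o_V)=V^+$. Indeed, $\nabla\phi$ is tangent to $V^+$, and $\phi|_{V^+}$ is exhausting with a single critical point. In particular, no trajectory runs from $o_V$ to another critical point, and we may place $o_V$ last in the order.

Let $\rho(s)=\sqrt{1+s^2}-1$. Let $\chi$ be a bump function supported in $(-1,1)$ and equal to $1$ near $0$. Fix $\delta>0$ so small that
$$\eta(e^{s+i\theta})=\rho(s)+\delta\chi(s)\cos\theta$$
is strictly subharmonic on $\mathbb C^*$ and has only two critical points. These are a minimum at $-1$ and a saddle at $+1$.

**Lemma 3.2.** *If $\phi$ is good on $V$ and $\varepsilon>0$, then $\phi+\varepsilon\eta$ is good on $V\times\mathbb C^*$, with positive locus $V^+\times\mathbb R_{>0}$.*

*Proof.* The flow is the product flow. List first the points $(a,-1)$ and then the points $(a,+1)$, each in the given order. The points of top index are the points $(q,+1)$ with $q$ of top index. For $q\neq o_V$, the partner of $(q,+1)$ is $(q^-,+1)$. ∎

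### 3.2. The model in rank one

Choose a smooth, conjugation-invariant, subharmonic function $\sigma$ on $\mathbb C$ such that
$$\sigma(w)=-\log|1+w|^2\ \text{ for }|w|\le\tfrac12,\qquad \sigma(w)=m_0\log\tfrac{5|w|}{3}\ \text{ for }|w|\ge\tfrac34 .$$
For large $m_0$, the regularized maximum of these two functions on $\{|w|\le 4/5\}$ provides one. For $\nu>0$, define a function on $A$ by
$$\alpha=\log\bigl(1+|u|^2+|v|^2e^{\sigma(w)}\bigr)+\log(1+|w|^2)+\nu\log|w|.$$
It is invariant under conjugation and under the circle action. On $\{|w|\ge1/4\}$ it satisfies the bounds of logarithmic growth with respect to $h_A$. On $\{|w|\le1/2\}$, where $(u,w)$ are coordinates, it splits as
$$\alpha=\log(1+|u|^2+|u|^{-2})+\log(1+|w|^2)+\nu\log|w|.\tag{3.1}$$

**Lemma 3.3.** *The function $\alpha$ is strictly plurisubharmonic. For all large $\nu$, its only critical point is the origin, which is nondegenerate of index $2$. Moreover,*
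$$\mathcal W^s(0)\cap\{|w|=\tfrac13\}=\{w=-\tfrac13,\ |u|=1\}.$$

*Proof.* At a given point, choose a holomorphic function $f(w)$ such that $2\operatorname{Re}f$ and $\sigma$ have the same $1$-jet. At that point, the Levi form of $\alpha$ is at least the Levi form of $\log(1+|u|^2+|ve^{f}|^2)+\log(1+|w|^2)$. A null vector of the latter is annihilated by $du$, $dw$ and $d(ve^f)$, so it is zero.

Differentiating along the real scaling $(e^su,e^{-s}v)$ shows that every critical point satisfies
$$|u|^2=|v|^2e^{\sigma}.\tag{3.2}$$
The only point of this locus with $w=-1$ is the origin. On this locus, $\alpha$ equals
$$\bar\alpha(w)=\log\bigl(1+2|1+w|e^{\sigma/2}\bigr)+\log(1+|w|^2)+\nu\log|w|.$$
The first term is locally Lipschitz on $\mathbb C$, and it is nondecreasing along rays where $|w|\ge1$. For large $\nu$, the radial derivative of $\bar\alpha$ is therefore positive away from $w=-1$. So the origin is the only critical point. The quadratic part of $\alpha$ there is
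$$|u|^2+e^{\sigma(-1)}|v|^2-(\nu+1)\operatorname{Re}(uv),$$
which has index $2$ for large $\nu$.

The Liouville form vanishes on the circle-invariant surface $\mathcal W^s(0)$. Hence the moment map vanishes on it, which is equation (3.2). Each level set of $\alpha$ in $\mathcal W^s(0)\setminus\{0\}$ is a single circle orbit. It is preserved by conjugation, so $w$ is real on it. As $\alpha=\bar\alpha(w)$ decreases, $w$ moves monotonically from $-1$ towards $0$. It reaches $-1/3$, since there is no other critical point. There, (3.2) says that $|u|=1$. ∎

### 3.3. Gluing good potentials

**Theorem 3.4.** *If $B$ is sink-recurrent, then $X(B)\times(\mathbb C^*)^d$ has a good potential.*

*Proof.* We use induction on $n$, the case of a point being trivial. By Lemma 3.2 and (C1), it suffices to treat $X=X(B)$ with the cover of Lemma 2.2(1). Let $N=2n$. By induction and Lemma 3.2, there are good potentials $\psi\ge0$ on $P$ and $\zeta$ on $Z$.

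Write $y=e^{s+i\theta}$. Note that $\{|w|\le\frac12\}\subset U_1$ and $\{w\ne0\}=U_2$. On $U_1\cap U_2$, the projection to $Z$ does not depend on $y$. Thus varying $y$ with the point of $P$ fixed is the same as varying $w$ with $u$ and the point of $Z$ fixed.

**Step 1: a function on $U_2$.** The projection to $Z$ is a morphism on $P\setminus\{g=0\}$. Logarithmic growth therefore gives
$$\zeta\le C\bigl(1+\psi+\max(0,-\log|g|)\bigr),\qquad \bigl|\log|u|\bigr|\le C(1+\psi),\qquad\log|g|\le C(1+\psi).$$
Choose $\nu\ge C+1$ large enough for Lemma 3.3. By (3.1), there is a constant $C'$ such that on $\{0<|w|\le\frac12\}$,
$$\zeta+\alpha\le C'(1+\psi)+\nu s+\min(0,\log|g|).\tag{3.3}$$

On the zone $\{\frac14\le|w|\le\frac12\}$ we have $|u|^{-1}\le2|v|$, so $h_{U_1}$ is bounded by a multiple of $h_{U_2}$ there. We may therefore choose constants $m>0$ and $c_0$ such that $\Phi_2=m(\zeta+\alpha)+c_0$ satisfies
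$$\Phi_2\ge\psi+h_{U_1}+3\quad\text{on }\{\tfrac14\le|w|\le\tfrac12\}.\tag{3.4}$$
Choose $R$ such that $R-3$ exceeds all critical values of $\psi$ and of $\Phi_2$.

**Step 2: a function on $U_1$.** By (3.3), there is $K>0$ such that $s\le-K(1+\psi)$ implies both $|w|<\frac14$ and $\Phi_2\le-2$. Here we put $\Phi_2=-\infty$ on $\{g=0\}$.

Choose a smooth convex function $\kappa$ that vanishes on $(-\infty,R]$ and equals $K(x-R-1)$ for $x\ge R+2$. Set
$$\tau=s+K(R+2)+3+\kappa(\psi).$$
Since $\kappa(x)\ge K(x-R-1)$ everywhere,
$$\tau\le3\ \Longrightarrow\ |w|<\tfrac14\ \text{ and }\ \Phi_2\le-2.\tag{3.5}$$

Let $\chi_0$ be a cutoff function equal to $1$ on $(-\infty,R-1]$ and to $0$ on $[R,\infty)$. Define
$$\Phi_1=\psi+\varepsilon\bigl(\rho(\tau)+\delta\,\chi_0(\psi)\chi(\tau)\cos\theta\bigr).$$
For small $\varepsilon>0$, this function is strictly plurisubharmonic. Indeed, where the last term vanishes, its Levi form is that of $(1+\varepsilon\rho'\kappa')\psi$ with the coefficient held fixed, plus
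$$\varepsilon\rho'\kappa''|\partial\psi|^2+\varepsilon\rho''|\partial\tau|^2 .$$
The functions $\rho'$ and $\kappa'$ are bounded, and $\kappa''(\psi)$ has compact support in $P$. So this form is positive. The last term of $\Phi_1$ has compact support. On that support, the Levi form is positive of order $1$ along $P$, is positive of order $\varepsilon$ along $y$, and has mixed terms of order $\varepsilon$. So it is positive there too.

After shrinking $\varepsilon$, we also have
$$\psi-1\le\Phi_1\le\psi+h_{U_1}+1,\tag{3.6}$$
and $\Phi_1$ has logarithmic growth on $U_1$. Its critical points are the points with $\tau=0$, $\theta\in\{\pi,0\}$, lying over a critical point $a$ of $\psi$. We denote them by $(a,-)$ and $(a,+)$. On $\{\psi\le R-1\}$, the function $\Phi_1$ is the product potential $\psi+\varepsilon\eta$ of Lemma 3.2, with $y$ rescaled.

**Step 3: the potential and its critical points.** Put
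$$\phi=\widetilde\max(\Phi_1,\Phi_2)\ \text{ on }\{|w|\le\tfrac12\},\qquad \phi=\Phi_2\ \text{ on }\{|w|\ge\tfrac14\}.$$
The two definitions agree on the overlap, by (3.4) and (3.6). By (3.3), $\phi=\Phi_1$ near $\{w=0\}$. So $\phi$ is smooth, strictly plurisubharmonic and invariant under conjugation.

The function $h_X$ is comparable to $h_{U_1}$ on $\{|w|\le\frac12\}$ and to $h_{U_2}$ on $\{|w|\ge\frac14\}$. Together with (3.3), this shows that $\phi$ has logarithmic growth. Hence it is a potential.

On $\{\tau\le3\}$ we have $\phi=\Phi_1$, by (3.5) and (3.6). On $\{\tau\ge1,\ |w|\le\frac12\}$, both $\Phi_1$ and $\Phi_2$ have positive derivative in $s$, and so does $\phi$. The critical points of $\phi$ are therefore of two kinds:

- the points $(a,\pm)$, where $a$ is a critical point of $\psi$;
- the points $(b,0)\in Z\times A$, where $b$ is a critical point of $\zeta$.

All of them are nondegenerate, which proves (G1). Put
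$$o=(o_P,+),\qquad r=(o_P,-),\qquad q=(o_Z,0).$$
These points have indices $N$, $N-1$ and $N$. Only $o$ lies in $X^+$, which proves (G2).

**Step 4: the trajectories.** All trajectories joining critical points lie in $\Omega=\{\phi<R-2\}$. By (3.6), we have $\psi<R-1$ on $\Omega\cap\{|w|\le\frac12\}$. Within $\Omega$, the flow has the following properties.

- **(a)** On $\{\tau<3\}$ it is the product flow of $\psi+\varepsilon\eta$. It crosses $\{\tau=2\}$ only in the direction of increasing $\tau$.
- **(b)** On $\{|w|>\frac14\}$ it is the product flow on $Z\times A$. By (3.1), it crosses $\{|w|=\frac13\}$ only in the direction of increasing $|w|$.
- **(c)** On $\{|w|<\frac12\}$ it is tangent to $S=P^+\times\mathbb C_y^*$.

For $\tau<3$, property (c) follows from (a). For $\tau>1$, the function $\phi$ does not depend on $\theta$. It is then preserved by each antiholomorphic involution $(p,y)\mapsto(\bar p,e^{2i\theta_0}\bar y)$. The gradient is thus tangent to each set $P^+\times e^{i\theta_0}\mathbb R_{>0}$, and (c) follows. In the coordinates of $U_2$, we have $S=Z^+\times\{u>0\}$.

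By (a), the trajectories between points of the first kind are those of Lemma 3.2. By (b), a trajectory from a point of the second kind to another critical point lies in $Z\times\{0\}$. In particular, no such trajectory starts at $o$ or at $q$, and the only point of the first kind reached from $r$ is $o$.

Consider a trajectory from $r$ to a point $(b,0)$. Near $r$, the manifold $\mathcal W^u(r)$ is an open subset of $S$. By (c), the trajectory crosses $\{|w|=\frac13\}$ at a point of $S$. By (b), this point also lies in $\mathcal W^s(b)\times\mathcal W^s(0)$. Since $Z^+=\mathcal W^u(o_Z)$, we get $b=o_Z$. By Lemma 3.3, the crossing point is
$$\xi=\bigl(o_Z,\ u=1,\ w=-\tfrac13\bigr).$$

Conversely, the trajectory through $\xi$ converges forward to $q$. Backward, it stays in $\{|w|\le\frac13\}$, in $S$, and in the real locus. It therefore stays in $P^+\times\mathbb R_{<0}$, whose only critical point is $r$. So exactly one trajectory joins $r$ to a point of the second kind, and it ends at $q$.

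Near $\xi$, the manifold $\mathcal W^u(r)$ is open in $Z^+\times\{u>0\}$, and $\mathcal W^s(q)=\mathcal W^s(o_Z)\times\mathcal W^s(0)$. The first factors are transverse at $o_Z$. The second factors are transverse because $\mathcal W^s(0)$ is invariant under the circle action. So the intersection is transverse.

Now order the critical points as follows:

1. the points of the first kind other than $r$ and $o$, in the order of Lemma 3.2;
2. the points of the second kind other than $q$, in the order given by $Z$;
3. the three points $r,q,o$, in this order.

By the above, every trajectory respects this order. The points of index $N$ in the first two groups keep their partners from $P\times\mathbb C^*$ and from $Z$. The partner of $q$ is $r$. This proves (G3). ∎

### 3.4. Cancellation

**Theorem 3.5.** *Let $\phi$ be a good potential on $X=X(B)\times(\mathbb C^*)^d$. A large sublevel set of $\phi$, with the form $\lambda_\phi$, decomposes as $W\cup H$. Here $W$ is Weinstein homotopic to a subcritical domain, and $H$ is a single handle of index $N$ whose cocore is the part of $X^+$ in the sublevel set.*

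*Proof.* Two consecutive critical levels that are not joined by a trajectory can be interchanged without changing the Liouville field [CE, Chapters 9 and 12]. We may therefore replace $\phi$ by a Lyapunov function $\phi'$ whose critical values follow the order in (G3), with $o_X$ on top.

Choose a regular value $c$ just below $\phi'(o_X)$, and put $W=\{\phi'\le c\}$. The remaining cobordism is one handle, and its cocore lies in $\mathcal W^u(o_X)=X^+$.

Each critical point $q\in W$ of index $N$ lies in a subcobordism whose only critical points are $q^-$ and $q$. They are joined by a unique transverse trajectory. The cancellation theorem for Weinstein cobordisms [CE, Chapter 12] removes both by a Weinstein homotopy. These subcobordisms are disjoint, so all the pairs can be cancelled. ∎

## 4. Lagrangian tori and seeds

Fix a sink-recurrent matrix $B$ and a good potential $\phi$ on $X$.

### 4.1. A torus for each seed

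We say that a closed submanifold $\mathbb T$ is *adapted* to a potential $\psi$ if it is an exact Lagrangian for $\lambda_\psi$. The potentials to which a given $\mathbb T$ is adapted form a convex set.

**Lemma 4.1.** *Let $\psi$ and $\phi$ be potentials on $V$, and let $K\subset V$ be compact. There are a path of potentials $\psi_s$, with $\psi_0=\psi$ near $K$ and $\psi_1=m\phi+c$ for some $m>0$, and a compactly supported isotopy $f_s$ commuting with conjugation, such that $f_s^*\lambda_{\psi_s}-\lambda_{\psi_0}$ is exact. The construction works in compact families, and equivariantly for a circle action.*

*Proof.* Choose $a'<a$ with $K\subset\{\phi<a'\}$. For large $m$, put $\psi_1=m(\phi-a')$. Let $\psi_0=\widetilde\max(\psi,\psi_1)$ on $\{\phi\le a\}$, and let $\psi_0=\psi_1$ elsewhere. Apply Moser's argument to the linear interpolation, which is constant outside a compact set. ∎

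Thus a submanifold $\mathbb T$ adapted to some potential can be *transported* to an exact Lagrangian in $(X,\lambda_\phi)$. By convexity and the version for families, the result is well defined up to exact Lagrangian isotopy. Its class does not change along smooth families $(\mathbb T_s,\psi_s)$. The isotopy $f_s$ preserves $X^+$.

Fix a seed $t$, and take the coefficients to be principal at $t$. Let $I=\emptyset$ or $I=\{k\}$, and put
$$U_I=\{x_j\ne0\text{ for all mutable }j\notin I\}.$$
Then $U_\emptyset=(\mathbb C^*)^N$. As in Lemma 2.2, $U_{\{k\}}=A\times(\mathbb C^*)^{N-2}$. The coordinates on $A$ are $u=x_k$, $w=\hat y_k$ and $v=(1+w)/u$. The other coordinates are $x_j,y_j$ for $j\ne k$, together with the extra frozen variables.

For positive numbers $\epsilon=(\epsilon_j)_{j\notin I}$, let $\iota_\epsilon\colon U_I\to X$ be the open embedding that multiplies $y_j$ by $\epsilon_j$ and fixes the other coordinates.

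**Lemma 4.2.** *Let $\psi$ be a potential on $U_I$, and let $K\subset U_I$ be compact. If all $\epsilon_j$ are small, then there is a potential on $X$ whose pullback by $\iota_\epsilon$ equals $\psi$ near $K$. The same holds for compact families of potentials and of small parameters $\epsilon$.*

*Proof.* For $j\notin I$, consider the regular function $x_jx_j^*=F_j(\hat y)$ from Lemma 2.2(3). On $U_I$, it is a polynomial in the variables $y_i$ with $i\notin I$, whose coefficients are regular functions of the other coordinates. Its constant term is $1$ by (C2), since $x_j^*$ has $\mathbf g$-vector $-e_j$. Hence $(x_jx_j^*)\circ\iota_\epsilon\to1$ locally uniformly as $\epsilon\to0$.

Let $f$ be a regular function on $U_I$. For a large integer $e$, independent of $\epsilon$, the function
$$f_\epsilon=(f\circ\iota_\epsilon^{-1})\prod_{j\notin I}(x_jx_j^*)^e$$
is regular on $X$. Moreover, $f_\epsilon\circ\iota_\epsilon\to f$ locally uniformly.

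Apply this to real generators $f_1,\dots,f_l$ of the coordinate ring of $U_I$, and put $\psi'=\sum|f_i|^2$. As in Lemma 4.1, we may assume that $\psi=m\psi'+c$ near the boundary of a large sublevel set $D\supset K$ of $\psi'$. For any $\epsilon'>0$, the function
$$m\sum|f_{i,\epsilon}|^2+c+\epsilon'\|\cdot\|^2$$
is a potential on $X$. If $\epsilon$ and then $\epsilon'$ are small, its pullback is $C^2$-close to $\psi$ near $\partial D$. Interpolating in a collar of $\partial D$ gives the required potential. ∎

Consider the compact tori
$$\mathbb T_t(\mathbf R)=\{|x_{i;t}|=R_i,\ 1\le i\le N\}.$$
Apply Lemma 4.2 with $I=\emptyset$ and $\psi=\sum(\log|x_i|)^2$. Then use the positive real part of the torus action in (C2), and rescale the extra coordinates. We find that $\mathbb T_t(\mathbf R)$ is adapted to a potential whenever all $|\hat y_{j;t}|$ are sufficiently small on it. This condition on $\mathbf R$ is convex in $\log\mathbf R$.

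**Definition 4.3.** Let $L_t\subset(X,\lambda_\phi)$ be the transport of such a torus. Let $\gamma_{1;t},\dots,\gamma_{N;t}$ be the basis of $H_1(L_t)$ dual to the winding numbers of the functions $x_{i;t}$. For a rank one local system $\xi$ on $L_t$, put $Y_{i;t}=\xi(\gamma_{i;t})$.

The torus $\mathbb T_t(\mathbf R)$ meets $X^+$ transversely in one point. Hence so does $L_t$.

### 4.2. Mutations

We use Floer theory over $\mathbb C$ for closed exact Lagrangians equipped with spin structures and rank one local systems. An isomorphism between such objects persists under an exact embedding of the ambient Liouville domain, by the integrated maximum principle [AS, Lemma 7.2].

Equip $A$ with the potential $\psi_A=|u|^2+|v|^2+(\log|w|)^2$. Let $\ell_-$ and $\ell_+$ be exact tori of the form $\{|u|=|v|,\ w\in\Gamma_\pm\}$. Here $\Gamma_-$ is a simple loop enclosing $0$ but not $-1$, and $\Gamma_+$ is a simple loop enclosing both. These are the tori of Chekanov and Clifford type. Let $a$ be the class of a circle orbit. Let $b_\pm\in H_1(\ell_\pm)$ be the class along which $w$ winds once and $u$ does not wind.

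We use the local wall-crossing formula of Seidel [Se, Proposition 11.8]; see also [PT, Lemma 4.16], and [HKL] for the explicit isomorphism. It states that $(\ell_-,\xi_-)\cong(\ell_+,\xi_+)$ whenever
$$\xi_-(a)=\xi_+(a),\qquad \xi_-(b_-)=\xi_+(b_+)\bigl(1+\xi_+(a)\bigr).$$
Here and below, changing spin structures inserts signs in front of the holonomies. These signs will play no role.

**Proposition 4.4.** *Let $t'=\mu_k(t)$. Then $(L_t,\xi)\cong(L_{t'},\xi')$ whenever, up to fixed signs,*
$$Y_{k;t'}=Y_{k;t}^{-1},\qquad Y_{i;t'}=Y_{i;t}\,Y_{k;t}^{\max(b_{ik;t},0)}(1+Y_{k;t})^{-b_{ik;t}}\quad(i\ne k).\tag{4.1}$$

*Proof.* For small $\beta>0$, consider the tori
$$\mathbb T_-=\{|u|=1,\ |w|=\beta\},\qquad\mathbb T_+=\{|v|=1,\ |w|=\beta^{-1}\}$$
in $A$. They belong to the two seeds of $A$, so each is adapted to a potential. By averaging, we may take these potentials to be invariant under the circle action. Transport the two tori equivariantly to $(A,\psi_A)$.

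Throughout the isotopy, the tori are exact and invariant, so they lie in the zero level of the moment map. This level meets $\{uv=0\}$ only at the fixed point $0$, which the tori avoid. So $u$, $v$ and $w$ never vanish on them, and all winding numbers are preserved. The transported tori are therefore of the form $\ell_-$ and $\ell_+$.

Let $\mathbb S\subset(\mathbb C^*)^{N-2}$ be the unit torus. For $\epsilon$ small compared with $\beta$, the tori $\iota_\epsilon(\mathbb T_-\times\mathbb S)$ and $\iota_\epsilon(\mathbb T_+\times\mathbb S)$ are among those used to define $L_t$ and $L_{t'}$. Apply Lemma 4.2 with $I=\{k\}$ to the two families of product potentials, and then apply Lemma 4.1. Up to scaling, we obtain one exact embedding of a Liouville domain in $A\times(\mathbb C^*)^{N-2}$ into $X$. It takes $\ell_-\times\mathbb S$ to $L_t$ and $\ell_+\times\mathbb S$ to $L_{t'}$, up to exact isotopy.

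For $\gamma\in H_1(L_t)$, let $\gamma^\sharp\in H_1(L_{t'})$ be the class along which every $x_{i;t}$ has the same winding number. We have $\gamma_{k;t}=a$, and $w=\hat y_{k;t}$ winds $b_{ik;t}$ times along $\gamma_{i;t}$. The local formula and the Künneth theorem give an isomorphism whenever
$$Y_{i;t}=\xi'(\gamma_{i;t}^\sharp)\,(1+Y_{k;t})^{b_{ik;t}}\qquad\text{for all }i.$$

The function $1+w^{-1}$ does not wind on $\ell_+$. By the exchange relation, $x_{k;t'}$ therefore has the same winding numbers on $\ell_+\times\mathbb S$ as $x_{k;t}^{-1}\prod_ix_{i;t}^{\max(b_{ik;t},0)}$. Hence
$$\gamma_{k;t'}=-\gamma_{k;t}^\sharp,\qquad\gamma_{i;t'}=\gamma_{i;t}^\sharp+\max(b_{ik;t},0)\,\gamma_{k;t}^\sharp\quad(i\ne k).$$
Substituting gives (4.1). ∎

**Proposition 4.5.** *Let $M$ be a Liouville manifold containing $W\cup H$ as a subdomain. If $t$ and $t'$ are distinct seeds, then $L_t$ and $L_{t'}$ are not Hamiltonian isotopic in $M$.*

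*Proof.* We regard compact subsets of $X$ as subsets of $M$ by the negative Liouville flow. Compose the maps (4.1) along a path from $t$ to $t'$. This gives a birational map $\mu$ such that $(L_t,\xi)\cong(L_{t'},\mu(\xi))$ in $M$ for generic $\xi$.

Distinct local systems on an exact torus have vanishing Floer cohomology, so they are not isomorphic objects. A Hamiltonian isotopy from $L_t$ to $L_{t'}$ would thus force $\mu$ to be monomial, up to signs.

Give the variables $Y_{i;t}$ rationally independent real weights. Every nonzero rational function then has a leading exponent. By induction along the path, the leading exponents of the $N$ holonomies at each seed form a basis of $\mathbb Z^N$. In particular, the two terms of $1\pm Y_k$ never have the same leading exponent. So the leading exponents do not depend on the signs in (4.1), and we may compute them with all signs positive.

With positive signs, (4.1) is the mutation rule of a $Y$-pattern for the transposed matrix. By [FZ, Proposition 3.13],
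$$Y_{i;t'}=(\text{monomial})\cdot\prod_{j\le n}F_j^{\,b_{ij;t'}}\qquad(1\le i\le N).$$
Here the $F_j$ are the $F$-polynomials at $t'$, relative to $t$, of the pattern for $B^T$.

If $\mu$ is monomial, then the leading exponents of the $Y_{i;t'}$ do not depend on the weights. The matrix $(b_{ij;t'})$ has rank $n$, so the same holds for each $F_j$. Each $F_j$ is therefore a monomial, and hence equals $1$. By (C2), the clusters at $t$ and $t'$ coincide for $B^T$. By (C3), $t$ and $t'$ are the same seed. ∎

## 5. Lagrangian fillings

Assume from now on that $N\ge3$. Let $W=\{\phi'\le c\}$ be as in Theorem 3.5, and write $o=o_X$. The stable manifold $D=\mathcal W^s(o)$ is Lagrangian and meets $\partial W$ in a Legendrian sphere $\Lambda_0$.

### 5.1. Removing the cocore

**Lemma 5.1.** *Let $L\subset X$ be a closed exact Lagrangian that meets $X^+$ transversely in exactly one point. After an exact Lagrangian isotopy, $L$ coincides with $D$ outside $W$ and in a fixed collar of $\partial W$.*

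*Proof.* A Hamiltonian isotopy preserving $X^+$ moves the intersection point to $o$. Near $o$, choose a Darboux chart in $T^*D$ in which $X^+$ is the fiber over $o$. In this chart $L$ is the graph of $df$, where $f$ vanishes to second order at $o$. Cut $f$ off near $o$. This makes $L$ equal to $D$ on a small disk $D_0$ around $o$. It creates no new intersections with $X^+$, since $L$ remains a graph in the chart.

The compact set $L\setminus\operatorname{int}D_0$ is disjoint from $\mathcal W^u(o)=X^+$. The negative Liouville flow therefore carries it into the interior of $W$, below the collar. Meanwhile $D_0$ expands within $D$ and covers the part of $D$ above that level. The Liouville flow moves $L$ through exact Lagrangians. ∎

Applied to the tori $L_t$, the lemma gives exact fillings $L_t\cap W$ of the single sphere $\Lambda_0$. They are punctured tori, and they all agree near $\partial W$.

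### 5.2. Embedding in the ball

A Weinstein homotopy of domains induces an exact symplectomorphism of their completions that respects the conical ends [CE, Chapter 11]. Our fillings agree outside one compact set. We may therefore replace $W$ by the subcritical domain of Theorem 3.5. Its complex tangent bundle is trivial by Lemma 2.2(2).

**Lemma 5.2.** *There is a Weinstein cobordism $E$ with $\partial_-E=\partial W$ such that $W\cup E$ is Weinstein homotopic to the standard ball. Moreover, $E$ can be chosen so that the stable manifolds of its critical points avoid $\Lambda_0$.*

*Proof.* By Hirsch's theorem, $W$ immerses in $\mathbb C^N$ with differential homotopic to a complex trivialization. The domain $W$ is a regular neighborhood of a complex of dimension at most $N-1$. By general position, the immersion is injective on this complex. After shrinking $W$ towards it, we obtain a smooth embedding of $W$ into the interior of a ball $\mathbb B^{2N}$. The symplectic form of $W$ extends to a nondegenerate $2$-form on $\mathbb B^{2N}$ that is homotopic to the standard one.

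Let $E$ be the closure of the complement. The complex has codimension at least $N+1$, so $E$ is $(N-1)$-connected. Hence so is the pair $(E,\partial\mathbb B^{2N})$. Since $N\ge3$, we have $N-1\le2N-4$. By Wall's theorem on geometric connectivity [Wa], $E$ is built on $\partial\mathbb B^{2N}$ from handles of index at least $N$. Dually, it is built on $\partial W$ from handles of index at most $N$.

By the existence theorem [CE, Chapter 13], $E$ carries a flexible Weinstein structure that extends the structure of $W$, in the given homotopy class of nondegenerate $2$-forms. Since $W$ is subcritical, $W\cup E$ is a flexible Weinstein ball. By the uniqueness theorem for flexible structures [CE, Chapter 14], it is Weinstein homotopic to the standard ball.

The stable manifolds in $E$ meet the $(2N-1)$-manifold $\partial W$ in finitely many submanifolds of dimension at most $N-1$. Changing the gluing by a generic small contact isotopy makes them disjoint from $\Lambda_0$. ∎

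### 5.3. A filling for every seed

**Theorem 5.3.** *Let $B$ be a sink-recurrent skew-symmetrizable $n\times n$ matrix, and let $N\ge\max(2n,3)$. Then there are a Legendrian sphere $\Lambda\subset(S^{2N-1},\xi_{\rm st})$ and fillings $L_t^\circ$, indexed by the seeds of type $B$, that satisfy (1)–(3) of Theorem 1.1.*

*Proof.* Apply the preceding constructions to $X=X(B)\times(\mathbb C^*)^{N-2n}$. By Lemma 5.2, the Liouville flow carries $\Lambda_0$ across $E$ to a Legendrian sphere $\Lambda\subset\partial(W\cup E)$. Let $L_t^\circ$ be the union of $L_t\cap W$ with the cylinder swept out by this flow. It is an embedded exact filling of $\Lambda$, diffeomorphic to $T^N$ with a ball removed. The completion of $W\cup E$ is the standard $\mathbb C^N$. This proves (1).

Let $M$ be obtained by attaching a handle to $W\cup E$ along $\Lambda$. The stable manifolds in $E$ avoid $\Lambda_0$, so this handle can be attached before those of $E$. Thus $M$ contains $W\cup H$ as a subdomain, and the union of $L_t^\circ$ with the core is the torus $L_t$. Proposition 4.4 now gives (3).

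Suppose that $L_t^\circ$ and $L_{t'}^\circ$ are related by a compactly supported Hamiltonian isotopy. Enlarge the ball along the Liouville flow until it contains the support, and then attach the handle. We obtain a Hamiltonian isotopy from $L_t$ to $L_{t'}$ in the completion of $M$. By Proposition 4.5, $t$ and $t'$ are the same seed. This proves (2). ∎

## References

- **[AS]** M. Abouzaid, P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).
- **[ABL21]** B. H. An, Y. Bae, E. Lee, *Lagrangian fillings for Legendrian links of affine type*, arXiv:2107.04283.
- **[ABL22]** B. H. An, Y. Bae, E. Lee, *Lagrangian fillings for Legendrian links of finite or affine Dynkin type*, arXiv:2201.00208.
- **[BHIT]** T. Brüstle, S. Hermes, K. Igusa, G. Todorov, *Semi-invariant pictures and two conjectures on maximal green sequences*, arXiv:1503.07945.
- **[CL]** P. Cao, F. Li, *Uniformly column sign-coherence and the existence of maximal green sequences*, arXiv:1712.00973.
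- **[CS]** O. Capovilla-Searle, *On Newton polytopes of Lagrangian augmentations*, Bull. Lond. Math. Soc. 56 (2024).
- **[Ca]** R. Casals, *Algebraic and geometric aspects of Demazure weaves*, arXiv:2611.17155.
- **[CG22]** R. Casals, H. Gao, *Infinitely many Lagrangian fillings*, Ann. of Math. 195 (2022).
- **[CG24]** R. Casals, H. Gao, *A Lagrangian filling for every cluster seed*, Invent. Math. 237 (2024).
- **[CGGLSS]** R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, arXiv:2207.11607.
- **[CDGG]** B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini, R. Golovko, *Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors*, Ann. Sci. Éc. Norm. Supér. 57 (2024).
- **[CE]** K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and back*, AMS Colloquium Publications 59, 2012.
- **[EGL]** Y. Eliashberg, S. Ganatra, O. Lazarev, *Flexible Lagrangians*, Int. Math. Res. Not. (2020).
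- **[FZ]** S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).
- **[GLSB]** P. Galashin, T. Lam, M. Sherman-Bennett, *Braid variety cluster structures, II: general type*, arXiv:2301.07268.
- **[GLSBS]** P. Galashin, T. Lam, M. Sherman-Bennett, D. Speyer, *Braid variety cluster structures, I: 3D plabic graphs*, arXiv:2210.04778.
- **[GL]** B. Gammage, I. Le, *Mirror symmetry for truncated cluster varieties*, SIGMA 18 (2022), 055.
- **[GPS]** S. Ganatra, J. Pardon, V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024).
- **[Go]** R. Golovko, *A note on infinite number of exact Lagrangian fillings for spherical spuns*, arXiv:2109.03165.
- **[GHKK]** M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).
- **[Hl1]** J. Hlavinka, *Functorial homological mirror symmetry for acyclic cluster varieties*, arXiv:2611.12751.
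- **[Hl2]** J. Hlavinka, *Chow vanishing and motives of cluster varieties*, arXiv:2609.19744.
- **[HKL]** H. Hong, Y. Kim, S.-C. Lau, *Immersed two-spheres and SYZ with application to Grassmannians*, arXiv:1805.11738.
- **[HS1]** M. Hu, V. Shende, *Sinks and mirrors*, arXiv:2611.11660.
- **[HS2]** M. Hu, V. Shende, *Ice and mirrors*, arXiv:2611.21484.
- **[HR]** J. Hughes, A. Roy, *Legendrian doubles, twist spuns, and clusters*, arXiv:2505.17901.
- **[La]** O. Lazarev, *Simplifying Weinstein Morse functions*, Geom. Topol. 24 (2020).
- **[Mu]** G. Muller, *Locally acyclic cluster algebras*, Adv. Math. 233 (2013).
- **[Na]** T. Nakanishi, *Synchronicity phenomenon in cluster patterns*, J. Lond. Math. Soc. 103 (2021).
- **[NZ]** T. Nakanishi, A. Zelevinsky, *On tropical dualities in cluster algebras*, Contemp. Math. 565 (2012).
- **[PT]** J. Pascaleff, D. Tonkonog, *The wall-crossing formula and Lagrangian mutations*, arXiv:1711.03209.
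- **[Se]** P. Seidel, *Lectures on categorical dynamics and symplectic topology*, lecture notes, MIT.
- **[STW]** V. Shende, D. Treumann, H. Williams, *On the combinatorics of exact Lagrangian surfaces*, arXiv:1603.07449.
- **[Wa]** C. T. C. Wall, *Geometrical connectivity I*, J. London Math. Soc. (2) 3 (1971).
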